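\documentclass[a4paper,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ch}{\mathrm{Ch}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}
\title{Direct measurement of the quantum dwell-time distribution and its optimal accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flux-flux correlations reproduce the first two moments of the quantum dwell time, but not the third. We show that the whole distribution, for an unknown one-dimensional potential, can be measured directly. The particle circulates on a ring threaded by a quarter of a flux quantum and carries a clock that runs inside the region of interest. Individual readings converge to eigenvalues of the dwell-time operator, with the Born probabilities, so all moments follow by averaging. We also find the cost of the measurement. With $N$ passages and a clock of bounded strength, the optimal worst-case error is of order $(\log N)/N$. Even for a region of fixed length it is at least of order $\log N/(N\log\log N)$, so the Heisenberg scaling $1/N$ cannot be reached.
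\end{abstract}
\maketitle

\section{Introduction}

Among the time quantities of quantum theory, the dwell time has the simplest formal status. It is represented by a self-adjoint operator $\widehat T_D$ that commutes with the Hamiltonian \cite{ES,JW}, and therefore has a probability distribution in every scattering state. This distribution is not the classical one. Even a free particle has two different dwell-time eigenvalues at a generic energy \cite{DEMN}.

Its operational status is much less satisfactory. The Larmor clock \cite{Baz,Bu} gives the average \cite{Sassoli}, and average Larmor times have been measured with tunneling atoms \cite{Ramos}. Pollak and Miller \cite{PM} found the same average in a flux-flux correlation function (ffcf). Mu\~noz, Seidel and Muga \cite{MSM}, and Mu\~noz et al.\ \cite{source}, extended this to the second moment and showed that it fails for the third. They left open the problem of a direct measurement, in which each run returns a dwell time and the moments are plain averages of these values.

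Later work has not, to our knowledge, supplied one. Yearsley et al.\ \cite{YDHH} analyzed a general weakly coupled clock in a semiclassical approximation. They obtained a smeared distribution of $mL/|p|$, in which the two eigenvalues do not appear. Choi and Jordan \cite{CJ} came closest. They reconstruct the average and higher moments of $\widehat T_D$ by assigning weights to the outcomes of a weak Larmor measurement. The method is indirect: the weights are not dwell times, and must be computed for the given barrier and wavenumber. Sokolovski \cite{Sok} showed that the Salecker--Wigner--Peres clock \cite{Peres} does not in general measure the dwell time.

In all these schemes the particle meets the region once. Here it passes $N$ times, and we obtain three results.
\begin{itemize}
\item[(a)] A simple clock, independent of the potential and of the energy, tends to a von Neumann measurement of $\widehat T_D$ as $N\to\infty$; see Eq.~(\ref{eq:vN}).
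\item[(b)] By acting on the clock between passages, the error can be reduced to $O(N^{-1}\log N)$; see Eq.~(\ref{eq:upper}).
\item[(c)] No procedure has a smaller order of worst-case error; see Eq.~(\ref{eq:main}). In particular, no finite number of passages gives the exact distribution for all potentials.
\end{itemize}

Several tools are borrowed. The identity that undoes a passage underlies the Faraday mirror \cite{Mart} and the conjugation of unknown qubit gates \cite{Quint}. For (b) we use linear combinations of unitaries \cite{CW}, qubitization \cite{LC,Poulin} and the sine-state phase measurement \cite{BDM}. High-order difference formulas were used in quantum algorithms in \cite{GAW}. The proof of (c) uses the hybrid argument of \cite{BBBV}.

The paper is organized as follows. Section~\ref{sec:op} sets up the formalism and makes contact with the ffcf. Sections~\ref{sec:echo}, \ref{sec:fast} and \ref{sec:lower} derive (a), (b) and (c), in that order. We put $\hbar=1$.

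\section{The dwell-time operator and the clock}\label{sec:op}

Let $H=p^2/2m+V(x)$, with $V$ real, bounded and of compact support. Let $D$ be an interval of length $L$, and $\chi$ its characteristic function. On scattering states,
\begin{equation}
\widehat T_D=\int_{-\infty}^{\infty}\dd t\;\e^{\ii Ht}\chi\,\e^{-\ii Ht}.
\end{equation}
At energy $E=k^2/2m>0$ let $\phi_l,\phi_r$ be the stationary states with unit flux incident from the left and from the right. For a vector $a=(a_l,a_r)$ of incoming amplitudes put
\begin{equation}
\Gamma a=\chi\,(a_l\phi_l+a_r\phi_r)\in L^2(D).
\end{equation}
On the energy shell $\widehat T_D$ acts as the $2\times2$ matrix $\T=\Gamma^\dagger\Gamma$ \cite{source}. We denote its eigenvalues by $t_\pm$ and its orthonormal eigenvectors by $v_\pm$. A wavepacket with incoming amplitudes $\psi(E)\in\mathbb C^2$ has the dwell-time distribution
\begin{equation}
\Pi_\psi(t)=\int_0^\infty\dd E\sum_\pm|v_\pm^\dagger\psi(E)|^2\,\delta(t-t_\pm(E)).
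\end{equation}

The natural time scale is the norm of the resolvent restricted to the region,
\begin{equation}\label{eq:class}
K=\chi\,(E+\ii0-H)^{-1}\chi,\qquad \|K\|\le\tau .
\end{equation}
The number $\tau$ is the only information about the scatterer that our error bounds use. Since $K$ is continuous in $E>0$, some $\tau$ serves for any compact range of positive energies. For free motion the kernel of $K$ has modulus $m/k$, so one may take the classical time $\tau=mL/k$. From $2\pi\delta(E-H)=\ket{\phi_l}\bra{\phi_l}+\ket{\phi_r}\bra{\phi_r}$ we get
\begin{equation}\label{eq:optical}
K-K^\dagger=-\ii\,\Gamma\Gamma^\dagger,\qquad\text{hence}\qquad \|\T\|=\|\Gamma\|^2\le2\tau .
\end{equation}

\subsection{Scattering with the clock running}

The matrix $S$ maps the incoming amplitudes on the left and right to the outgoing ones on the left and right. The transmission amplitude is off the diagonal, and reciprocity means $S^{\rm T}=S$.

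Add a real potential $W$ supported in $D$, with $\|KW\|<1$. The Lippmann--Schwinger equation gives $\Gamma_W=\Gamma+KW\Gamma_W$. Green's identity for a solution with $W$ and one without gives $S^\dagger S_W-1=-\ii\Gamma^\dagger W\Gamma_W$. Together they yield the two-potential formula
\begin{equation}\label{eq:twopot}
\Gamma_W=(1-KW)^{-1}\Gamma,\qquad S^\dagger S_W=1-\ii\,\Gamma^\dagger W(1-KW)^{-1}\Gamma .
\end{equation}

A clock is a degree of freedom with no Hamiltonian of its own, coupled to the particle by $\chi\otimes\widehat\lambda$. In an eigenstate of $\widehat\lambda$ the particle sees $V+\lambda\chi$. Let $S(\lambda)$ and $\T(\lambda)$ refer to this potential, and define
\begin{equation}\label{eq:U}
U(\lambda)=S(0)^{-1}S(\lambda)=1-\ii\lambda\,\Gamma^\dagger(1-\lambda K)^{-1}\Gamma ,
\end{equation}
where the last form holds for $|\lambda|\tau<1$. Applying (\ref{eq:twopot}) around $V+\lambda\chi$ gives the Larmor relation $\ii U^\dagger\partial_\lambda U=\T(\lambda)$. We shall also need the Hermitian matrix
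\begin{equation}\label{eq:B}
B(\lambda)=\frac{\ii}{2}\,(U-U^\dagger)=\lambda\T+\sum_{p\ge2}\lambda^p\,\Gamma^\dagger\Re(K^{p-1})\,\Gamma ,
\end{equation}
where $\Re$ denotes the Hermitian part. The coefficient of $\lambda^p$ has norm at most $2\tau^p$. For $|\lambda|\tau\le1/2$, summing geometric series gives
\begin{equation}\label{eq:small}
\|B(\lambda)/\lambda-\T\|\le4|\lambda|\tau^2,\qquad
\|\T(\lambda)-\T\|\le2\tau\big[(1-|\lambda|\tau)^{-2}-1\big]\le12|\lambda|\tau^2 .
\end{equation}

\subsection{Relation to flux-flux correlation functions}

Write $U(\lambda)=\sum_p(-\ii\lambda)^pU_p/p!$. An ideal clock would have $U_p=\T^p$. Equations (\ref{eq:optical}) and (\ref{eq:U}) give instead
\begin{equation}
U_1=\T,\qquad \Re U_2=\T^2,\qquad \Re U_3=\tfrac32\T^3-6\,\Gamma^\dagger(\Re K)^2\,\Gamma .
\end{equation}
Here $U_2=2\ii\Gamma^\dagger K\Gamma$ is the on-shell form of $2\int\dd t\int_0^\infty\dd s\,\chi(t+s)\chi(t)$, which is the second moment of the ffcf operator in \cite{source}. The first two relations are thus the two moment identities of \cite{PM,MSM,source}. Like the ffcf, a single passage departs from the ideal at third order, where $\Re K$ no longer drops out. We shall suppress these terms by making $\lambda$ small and recover the signal by repetition.

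\subsection{Accuracy of a measurement}

A \emph{protocol with $N$ passages and strength $\Lambda$} acts on the two amplitudes of the particle and on an arbitrary apparatus. Each passage is a complete scattering event at the incident energy. It applies $S(\widehat\lambda)$ for some apparatus observable with $\|\widehat\lambda\|\le\Lambda$, possibly in superposition with a path that bypasses the scatterer. Before, between and after the passages we allow any operations that do not depend on $V$, including measurements and feedback. Deferring all measurements, we describe the protocol at energy $E$ by an isometry $\Phi$ from $\mathbb C^2$ to the final states, and a reading $y$, which is an observable of the apparatus.

The root-mean-square error on dwell-time eigenstates is
\begin{equation}
\delta=\max_\pm\|(y-t_\pm)\Phi v_\pm\| .
\end{equation}
It also controls superpositions. Let $f$ have Lipschitz constant one. Then $\|(f(y)-f(t_\pm))\Phi v_\pm\|\le\delta$, so $\|f(y)\Phi a-\Phi f(\T)a\|\le\sqrt2\,\delta$ for any unit vector $a$. Taking the scalar product with $\Phi a$ bounds the Wasserstein distance between the distribution of readings and the dwell-time distribution,
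\begin{equation}\label{eq:W}
\mathcal W:=\sup_f\big|\langle f(y)\rangle-\langle f(\widehat T_D)\rangle\big|\le\sqrt2\,\delta .
\end{equation}
Our protocols conserve the kinetic energy, so the probabilities of readings add over $E$. Hence (\ref{eq:W}) holds for any wavepacket, with $\delta$ bounded over its energies. If readings outside $[0,2\tau]$ are moved to the nearest endpoint, it gives, for every $p\ge1$,
\begin{equation}\label{eq:moments}
\big|\langle y^p\rangle-\langle\widehat T_D^{\,p}\rangle\big|\le\sqrt2\,p\,(2\tau)^{p-1}\delta .
\end{equation}

\section{The echo clock}\label{sec:echo}

\subsection{Undoing a passage}

Repetition alone is not enough, because $S(0)$ need not commute with $\T$. The scattering must be undone without knowing $V$.

Close the line into a ring and thread it with a quarter of a flux quantum. A wave leaving on the right returns on the left with the factor $-\ii$. A wave leaving on the left returns on the right with the factor $+\ii$. Up to a common propagation phase, the return arm therefore applies the Pauli matrix $\sigma_y$. Every invertible $2\times2$ matrix satisfies $\sigma_yS\sigma_y=(\det S)(S^{\rm T})^{-1}$. By reciprocity, two turns with couplings $\lambda$ and then $\lambda'$ produce
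\begin{equation}
\sigma_yS(\lambda')\,\sigma_yS(\lambda)=\det S(\lambda')\;S(\lambda')^{-1}S(\lambda).
\end{equation}
We call such a pair of turns an echo. The propagation phases and the factor $\det S(0)$ depend only on the energy and affect no reading, so we omit them. With $d(\lambda)=\det U(\lambda)$, the four echoes we need are
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\text{(first, second) coupling}&(0,0)&(\lambda,0)&(0,\lambda)&(\lambda,\lambda)\\ \hline
\text{action}&1&U(\lambda)&d(\lambda)\,U(\lambda)^\dagger&d(\lambda)
\end{array}
\end{equation}
From here to the end of Sect.~\ref{sec:fast} the particle just circulates. All other operations act on the clock.

\subsection{A von Neumann measurement}

Take as clock a pointer with momentum $\lambda$ and position $q=\ii\partial_\lambda$. Prepare it in the state $\varphi(\lambda)=\Lambda^{-1/2}\cos(\pi\lambda/2\Lambda)$ on $[-\Lambda,\Lambda]$, zero elsewhere, with $\Lambda\tau\le1/2$. Then $\|q\varphi\|=\pi/2\Lambda$. Couple it on the first turn of each of $M$ echoes, and read $y=q/M$. We have $N=2M$ and $\Phi a=U(\lambda)^M\varphi(\lambda)a$.

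The Larmor relation gives
\begin{equation}
U^{-M}y\,U^M=\frac qM+\frac1M\sum_{j=0}^{M-1}U^{-j}\,\T(\lambda)\,U^j .
\end{equation}
The matrix $B/\lambda$ commutes with $U$, and by (\ref{eq:small}) it is within $16\Lambda\tau^2$ of $\T(\lambda)$. The average on the right is therefore within $16\Lambda\tau^2$ of $B/\lambda$, however large $M$ is. In turn, $B/\lambda$ is within $4\Lambda\tau^2$ of both $\T$ and $U^{-M}\T U^M$. For every unit vector $a$ we conclude that
\begin{equation}\label{eq:vN}
\|(y\Phi-\Phi\T)a\|\ \text{ and }\ \|(y-\T)\Phi a\|\ \le\ \frac{\pi}{2\Lambda M}+20\Lambda\tau^2 .
\end{equation}
The first bound says that the reading is the dwell time of the incoming state. The second says that it is also the dwell time of the state left behind, so the measurement is repeatable. The choice $\Lambda=1/(4\tau\sqrt M)$ gives $\delta\le12\tau/\sqrt M$.

Convergence does not even require knowledge of $\tau$. If $\Lambda\to0$ and $M\Lambda\to\infty$, then $\delta\to0$ at every energy. Apply (\ref{eq:W}) to bounded Lipschitz functions and use dominated convergence in $E$. The distribution of readings then converges weakly to $\Pi_\psi$, for every scattering state $\psi$.

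A spin one-half suffices if one only wants the generating function of $\Pi_\psi$. Give its two levels the couplings $0$ and $-\omega/M$, with $M\ge2|\omega|\tau$. The final spin coherence, relative to the initial one, is $\langle U(-\omega/M)^M\rangle$. By (\ref{eq:U}), $\|U(\lambda)-\e^{-\ii\lambda\T}\|\le6\lambda^2\tau^2$ for $|\lambda|\tau\le1/2$, so
\begin{equation}
\big|\langle U(-\omega/M)^M\rangle-\langle\e^{\ii\omega\widehat T_D}\rangle\big|\le6\,\omega^2\tau^2/M .
\end{equation}

\subsection{Example: free motion}

For $V=0$ take $\tau=mL/k$. The eigenvalues are $t_\pm=\tau[1\pm\sin(kL)/kL]$, and a wave incident from the left has weight $1/2$ on each \cite{DEMN,source}. By (\ref{eq:vN}) the readings form two resolved peaks once $\sqrt M\gg12\,kL/|\sin kL|$. By (\ref{eq:moments}) their third moment tends to $\tau^3[1+3\sin^2(kL)/k^2L^2]$. This is the value that the ffcf fails to reproduce.

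\section{A faster clock}\label{sec:fast}

The pointer above must be weak in order to be linear. We now keep $\Lambda\le1/2\tau$ fixed and cancel the nonlinear terms of (\ref{eq:B}) by interference between different couplings. Fix $M\ge2$ and put $n=\lceil\log_2M\rceil$.

\subsection{A differentiation formula}

Let $j$ run over the odd integers with $|j|<4n$, and put $\theta_j=j\pi/4n$ and $s_j=\sin(j\pi/2)=\pm1$. The interpolation formula of M.~Riesz \cite{Riesz} states that every trigonometric polynomial $g$ of degree at most $2n$ satisfies
\begin{equation}
g'(0)=\sum_j\frac{s_j\,g(\theta_j)}{8n\sin^2(\theta_j/2)},\qquad\text{where}\qquad\sum_j\frac1{8n\sin^2(\theta_j/2)}=2n .
\end{equation}
Apply it to $g(\theta)=f(\Lambda\sin\theta)\,\Omega(\theta)$, where $f$ is a polynomial of degree at most $n$ and
\[
\Omega(\theta)=\left[\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\right]^2 .
\]
This factor has degree $n-1$, with $\Omega(0)=1$ and $\Omega'(0)=0$. We obtain
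\begin{equation}
f'(0)=\sum_jc_jf(\lambda_j),\qquad\lambda_j=\Lambda\sin\theta_j,\qquad c_j=\frac{s_j\,\Omega(\theta_j)}{8n\Lambda\sin^2(\theta_j/2)} .
\end{equation}
The inequalities $\Omega\le\min\{1,[n\sin(\theta/2)]^{-2}\}$ and $|\sin(\theta_j/2)|\ge|j|/4n$ give
\begin{equation}\label{eq:weights}
\alpha:=\sum_j|c_j|\le\frac{2n}{\Lambda},\qquad|c_j|\le\frac{32\,n}{\Lambda j^4}.
\end{equation}
The formula is exact on the terms of (\ref{eq:B}) up to order $n$. The remaining terms sum to at most $2\cdot2^{-n}$ in norm for $|\lambda|\le\Lambda$. Hence
\begin{equation}\label{eq:A}
A:=\sum_jc_jB(\lambda_j)\qquad\text{satisfies}\qquad\|A-\T\|\le2\alpha/M .
\end{equation}

\subsection{Reading a phase}

We recall the sine-state measurement \cite{BDM} in the form we need. Let $Q$ be unitary and $r\ge0$ an integer. Take a counter with levels $\mu=-1,0,\dots,r$, and let $Z\ket\mu=\ket{\mu-1}$, cyclically. With $r$ controlled uses of $Q$ one realizes the isometry
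\begin{equation}
F=\sum_{\mu=0}^ru_\mu\ket\mu\otimes Q^\mu,\qquad u_\mu=\sqrt{\frac2{r+2}}\,\sin\frac{\pi(\mu+1)}{r+2}.
\end{equation}
Since $u_{-1}=u_{r+1}=0$,
\[
ZF-FQ=\sum_{\mu=-1}^{r}(u_{\mu+1}-u_\mu)\ket\mu\otimes Q^{\mu+1},\qquad\sum_{\mu=-1}^r(u_{\mu+1}-u_\mu)^2=2-2\cos\frac\pi{r+2}.
\]
Moreover $Z^\dagger F-FQ^\dagger=-Z^\dagger(ZF-FQ)Q^\dagger$. Therefore
\begin{equation}\label{eq:phase}
\|ZF-FQ\|\le\frac\pi{r+2},\qquad\|(\Re Z)F-F\,\Re Q\|\le\frac\pi{r+2}.
\end{equation}
On the ring, ``not applying $Q$'' means using the echo $(0,0)$ and leaving the clock alone.

\subsection{The protocol and its error}

Let the clock consist of a register $\ket j$, a qubit and the counters. With $U_j=U(\lambda_j)$ define
\begin{equation}
\ket G=\sum_j\sqrt{\frac{|c_j|}{\alpha}}\,\ket j\otimes\frac{\ket0+\ket1}{\sqrt2},\qquad
X=\sum_js_j\ket j\bra j\otimes\Big(\ii\ket1\bra0\,U_j-\ii\ket0\bra1\,U_j^\dagger\Big),
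\end{equation}
and $R=2\ket G\bra G-1$. The operator $X$ is Hermitian and unitary, and $\bra GX\ket G=A/\alpha$. As in \cite{LC,Poulin}, the unitary $Q=RX$ then satisfies
\begin{equation}\label{eq:walk}
\Re Q\,\ket Gv=\tfrac12(RX+XR)\ket Gv=\ket G\,Av/\alpha
\end{equation}
for every $v\in\mathbb C^2$.

There is one obstacle to realizing $X$. By (\ref{eq:table}) the ring supplies $d_jU_j^\dagger$ in place of $U_j^\dagger$, and the phases $d_j=d(\lambda_j)$ are unknown. We measure them first, on the same particle. The rapid decay of $c_j$ in (\ref{eq:weights}) is what makes this affordable.

\emph{Calibration.} The echo $(\lambda_j,\lambda_j)$ multiplies by the number $d_j$ and leaves the two amplitudes otherwise intact. For each $j$ apply (\ref{eq:phase}) with $Q=d_j$ and $r=\lfloor M|j|^{-4/3}\rfloor$, and measure $Z$. The outcome $\tilde d_j$ has modulus one, and its mean square error is
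\begin{equation}\label{eq:cal}
\overline{|\tilde d_j-d_j|^2}\le\pi^2|j|^{8/3}/M^2 .
\end{equation}
By convexity, $\sum_j|j|^{-4/3}\le2+\int_2^\infty x^{-4/3}\dd x<4.4$. The calibration thus takes at most $4.4M$ echoes.

\emph{Main run.} In the clock state $\ket j\ket0$ use the echo $(\lambda_j,0)$, and in $\ket j\ket1$ use $(0,\lambda_j)$. Then apply the clock unitary
\[
\sum_js_j\ket j\bra j\otimes\big(\ii\ket1\bra0-\ii\,\tilde d_j^{\,-1}\ket0\bra1\big),
\]
followed by $R$. One echo thereby realizes a unitary $Q'=RX'$, where $X'$ is $X$ with $U_j^\dagger$ replaced by $(d_j/\tilde d_j)U_j^\dagger$. Start from $\ket G$, apply $F$ for $Q'$ with $r=M$, and read
\begin{equation}
y=\alpha\,\Re Z .
\end{equation}
In all, $N\le2(1+4.4)M\le11M$ passages are used.

To bound the error, let $v$ be a unit eigenvector, $\T v=tv$, and fix the outcomes of the calibration. Both $(X'-X)\ket Gv$ and $(X'-X)^\dagger\ket Gv$ have norm $\sigma$, where
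\begin{equation}
\sigma^2=\frac1{2\alpha}\sum_j|c_j|\,|\tilde d_j-d_j|^2 .
\end{equation}
Since $R\ket G=\ket G$, it follows that $\|(\Re Q'-\Re Q)\ket Gv\|\le\sigma$. Combining this with (\ref{eq:phase}), (\ref{eq:walk}) and (\ref{eq:A}),
\begin{equation}
\|(y-t)F\ket Gv\|\le\frac{\pi\alpha}M+\alpha\sigma+\frac{2\alpha}M .
\end{equation}
By (\ref{eq:weights}) and (\ref{eq:cal}), the average over calibration outcomes satisfies
\[
\overline{\alpha^2\sigma^2}\le\frac n\Lambda\cdot\frac{32n}\Lambda\cdot\frac{4.4\,\pi^2}{M^2}\le\Big(\frac{12\pi n}{\Lambda M}\Big)^2 .
\]
Minkowski's inequality gives $\delta\le(14\pi+4)\,n/\Lambda M$, and so
\begin{equation}\label{eq:upper}
\delta\le\frac{48\,\lceil\log_2M\rceil}{\Lambda M}\qquad\text{with}\quad N\le11M .
\end{equation}
The protocol depends only on $M$ and $\Lambda$. It works for every potential, region and energy with $\|K\|\le1/2\Lambda$, and by (\ref{eq:W}) for every wavepacket made of such energies.

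\section{Limits on the accuracy}\label{sec:lower}

A phase can be measured with error of order $1/N$ in $N$ passages, the Heisenberg scaling \cite{GLM}. We now show that the logarithm in (\ref{eq:upper}) is nevertheless necessary. The dwell time is the derivative of a phase, and two potentials can have nearly equal phases at all available couplings while the derivatives differ by much more.

Fix $E$, $\tau$ and any finite $\Lambda$. Let $\mathcal E_N$ be the infimum, over all protocols with $N$ passages and strength $\Lambda$, of the worst-case distance $\mathcal W$. The worst case is taken over all $V$ and $D$ obeying (\ref{eq:class}), and all incoming vectors $a$ at energy $E$. The lower bounds will hold even if the protocol knows $E$ and $D$. In this section $2m=1$, and constants may depend on $E,\tau,\Lambda$.

\subsection{Two barriers that are hard to tell apart}

Take $D=[0,L]$. First observe that if $V$ is supported in $D$ and $V-E\ge b>0$ there, then $\|K\|\le1/b$, whatever $L$ is. Indeed, let $u$ be the outgoing solution of $(E-H)u=f$, with $f$ supported in $D$. Multiply by $\bar u$ and integrate over $D$. The boundary terms are imaginary, so
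\[
\int_D\big(|u'|^2+(V-E)|u|^2\big)\,\dd x=-\Re\!\int_D\bar uf\,\dd x,
\]
which implies $b\|u\|\le\|f\|$ in $L^2(D)$.

Put $b=1/\tau$ and consider the barriers
\begin{equation}
V_\epsilon=(E+\Lambda+2b+\epsilon w)\chi,\qquad0\le\epsilon\le b,
\end{equation}
where $|w|\le1$ and $w(x)=w(L-x)$. All of them satisfy (\ref{eq:class}). For $V_0+\lambda\chi$ with $|\lambda|\le\Lambda$ we have $\|K\|\le1/2b$ and $\|\Gamma\|^2\le1/b$.

By reflection symmetry, $S$ and $\T$ are diagonal in the basis of even and odd incoming waves. Let $\gamma_\pm$ be the images of these two unit vectors under $\Gamma$, for the square barrier $V_0+\lambda\chi$. Write $\kappa^2=\Lambda+2b+\lambda$ and $\xi=x-L/2$. Matching at the edges gives
\begin{equation}\label{eq:gamma}
|\gamma_+|^2=\nu_+\cosh^2\kappa\xi,\qquad|\gamma_-|^2=\nu_-\sinh^2\kappa\xi,
\end{equation}
with
\[
\nu_+=\frac k{k^2\cosh^2\frac{\kappa L}2+\kappa^2\sinh^2\frac{\kappa L}2},\qquad
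\nu_-=\frac k{k^2\sinh^2\frac{\kappa L}2+\kappa^2\cosh^2\frac{\kappa L}2}.
\]
Define $I_\pm(\lambda)=\int_Dw\,|\gamma_\pm|^2\dd x$. Equation (\ref{eq:twopot}) with $W=\epsilon w$ yields
\begin{equation}\label{eq:dS}
\|S_\epsilon(\lambda)-S_0(\lambda)\|\le\epsilon\max_\pm|I_\pm(\lambda)|+\epsilon^2/b^2 .
\end{equation}

The dwell time of the even wave for $V_\epsilon$ is $t_\epsilon=\|(1-\epsilon Kw)^{-1}\gamma_+\|^2$, evaluated at $\lambda=0$. Its terms of second and higher order in $\epsilon$ sum to at most $b^{-1}\sum_{p\ge2}(p+1)(\epsilon/2b)^p\le2\epsilon^2/b^3$. To find the linear term, write the even eigenvalue of $S_\epsilon(\lambda)$ as $\e^{-\ii\vartheta(\lambda,\epsilon)}$, with $\vartheta$ analytic near the origin. By (\ref{eq:twopot}), $\partial_\lambda\vartheta=t_\epsilon$ at $\lambda=0$, and $\partial_\epsilon\vartheta=I_+(\lambda)$ at $\epsilon=0$. Equality of the mixed derivatives gives
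\begin{equation}\label{eq:dt}
|t_\epsilon-t_0-\epsilon I_+'(0)|\le2\epsilon^2/b^3 .
\end{equation}

Below we construct, for every odd $n$, a length $L$, a profile $w$ and a number $\eta_n\in(0,1]$ such that
\begin{equation}\label{eq:hyp}
\max_{\pm,\,|\lambda|\le\Lambda}|I_\pm(\lambda)|\le C_1\eta_n,\qquad|I_+'(0)|\ge C_2\,n\,\eta_n ,
\end{equation}
with $C_1,C_2>0$ independent of $n$. Suppose this is done and that $\eta_n^2\ge1/N$. Choose
\[
\epsilon=\frac{C_3\,b}{N\eta_n}\le b,\qquad C_3=\frac1{2(bC_1+1)} .
\]
Then (\ref{eq:dS}) and (\ref{eq:dt}) become
\begin{equation}
\max_{|\lambda|\le\Lambda}\|S_\epsilon(\lambda)-S_0(\lambda)\|\le\frac1{2N},\qquad|t_\epsilon-t_0|\ge\frac{C_3\,(bC_2n-\tau)}N .
\end{equation}

Send the even wave into any protocol. Replace $S_0$ by $S_\epsilon$ in one passage at a time. Each replacement changes the final state by at most $1/2N$ in norm, so the two final states differ by at most $1/2$. The two distributions of readings therefore have a common part of total weight at least $1/2$.

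Every reading satisfies $|y-t_0|+|y-t_\epsilon|\ge|t_\epsilon-t_0|$. For one of the two barriers, the mean absolute error is thus at least $|t_\epsilon-t_0|/4$. The even wave is a dwell-time eigenstate, so this mean error equals $\mathcal W$. We have shown that, for one of the two barriers,
\begin{equation}\label{eq:reduction}
\mathcal W\ge\frac{C_3\,(bC_2n-\tau)}{4N}\qquad\text{whenever }\eta_n^2\ge1/N .
\end{equation}

Both constructions use the Chebyshev polynomial $\Ch_n$ of odd degree $n$. It is bounded by one on $[-1,1]$, with $\Ch_n(0)=0$ and $|\Ch_n'(0)|=n$. Its three-term recurrence shows that, if its coefficients are replaced by their absolute values, its value at $x\ge0$ is at most $(2x+1)^n$.

\subsection{Thick barriers}

Fix $\beta>0$. Put $z(\lambda)=\beta/(2\kappa+\beta)\in(0,1)$ and $h=\max_{|\lambda|\le\Lambda}|z(\lambda)-z(0)|\in(0,1)$. Let
\begin{equation}
P(z)=\Ch_n\Big(\frac{z-z(0)}h\Big)=\sum_{p=0}^nP_pz^p .
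\end{equation}
On the circle $|z|=1$ we have $|P|\le(4/h+1)^n\le(5/h)^n$. Cauchy's estimate gives the same bound for each $P_p$. Define
\begin{equation}
\eta_n=(h/5)^n,\qquad u(x)=\eta_n\sum_{p=0}^nP_p\frac{(\beta x)^p}{p!}\,\e^{-\beta x},\qquad w(x)=\frac{u(x)+u(L-x)}2 .
\end{equation}
The Poisson weights sum to at most one, so $|u|\le1$ for $x\ge0$, and $|w|\le1$.

By symmetry, $I_\pm=\int_0^Lu\,|\gamma_\pm|^2\dd x$. Since $\kappa^2\ge2b$, the densities (\ref{eq:gamma}) and their $\lambda$ derivatives are bounded uniformly in $L$, $x$ and $\lambda$. As $L\to\infty$ at fixed $x$, both densities tend to $k\,\e^{-2\kappa x}/(k^2+\kappa^2)$, together with their derivatives and uniformly in $\lambda$. The function $u$ is integrable, so dominated convergence gives
\begin{equation}
I_\pm(\lambda)\longrightarrow\eta_n\,\frac{k}{(k^2+\kappa^2)(2\kappa+\beta)}\,\Ch_n\Big(\frac{z(\lambda)-z(0)}h\Big),
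\end{equation}
uniformly for $|\lambda|\le\Lambda$ and together with the first derivative. Because $z'(0)\ne0$, the limit satisfies (\ref{eq:hyp}). So does any sufficiently large finite $L$, with $C_1$ doubled and $C_2$ halved.

The condition $\eta_n^2\ge1/N$ allows every odd $n\le\log N/[2\log(5/h)]$. Insert the largest one in (\ref{eq:reduction}). For the upper bound use (\ref{eq:W}) and (\ref{eq:upper}), with $M=\lfloor N/11\rfloor$ and strength $\min(\Lambda,1/2\tau)$. We arrive at the main result: there are constants $c,c'>0$ such that, for all large $N$,
\begin{equation}\label{eq:main}
c\,\frac{\log N}N\ \le\ \mathcal E_N\ \le\ c'\,\frac{\log N}N .
\end{equation}

\subsection{A region of fixed length}

The barriers just used grow with $N$. Now fix $L$, and let the constants depend on it too. Put $\ell=L/(2n+3)$. Let $\rho(\xi)$ be the convolution of $2n+3$ copies of the uniform probability density on $[-\ell/2,\ell/2]$. It is even and supported in $|\xi|\le L/2$. Its derivatives obey $|\rho^{(p)}|\le(2/\ell)^p/\ell$ for $p\le2n+2$, and
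\[
\widehat\rho(\kappa):=\int\rho(\xi)\cosh(2\kappa\xi)\,\dd\xi=\Big(\frac{\sinh\kappa\ell}{\kappa\ell}\Big)^{2n+3}\in[1,\e^{\kappa L}] .
\]
With $\kappa_0^2=\Lambda+2b$, take
\begin{equation}
w=\eta_n\,\partial_\xi^2\,\Ch_n\Big(\frac{\partial_\xi^2/4-\kappa_0^2}\Lambda\Big)\rho,\qquad\eta_n=(C_4n)^{-2n-3}.
\end{equation}
Then
\[
|w|\le4\eta_n\ell^{-3}\big[1+2(\ell^{-2}+\kappa_0^2)/\Lambda\big]^n\le1
\]
for all $n$, if the constant $C_4\ge1$ is large enough.

By (\ref{eq:gamma}), $|\gamma_\pm|^2=\nu_\pm(\cosh2\kappa\xi\pm1)/2$. The constant term does not contribute to $I_\pm$, since $\int w\,\dd\xi=0$. Integrating by parts and using $\kappa^2-\kappa_0^2=\lambda$, we find
\begin{equation}
I_\pm(\lambda)=2\eta_n\,\nu_\pm\,\kappa^2\,\widehat\rho(\kappa)\,\Ch_n(\lambda/\Lambda),
\end{equation}
which satisfies (\ref{eq:hyp}). For large $N$, the condition $\eta_n^2\ge1/N$ holds for the largest odd $n\le\log N/(5\log\log N)$. By (\ref{eq:reduction}), every protocol for this fixed region has worst-case error at least
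\begin{equation}\label{eq:fixed}
c''\,\frac{\log N}{N\log\log N},\qquad c''>0 .
\end{equation}

\section{Final comments}

The dwell-time distribution, including the splitting into two eigenvalues and the moments beyond the second, is the limiting statistics of an ordinary clock coupled to the particle's presence in the region. The reading is a property of the incoming state, amplified by repetition. It does not assign a duration to any single passage. Equation (\ref{eq:main}) gives the number of passages needed: of order $\delta^{-1}\log(1/\delta)$ for accuracy $\delta$.

The model is idealized in that passages are lossless and well separated. On a ring of fixed circumference the packet must stay short compared with the return arm during all $N$ turns. Packets with a broad velocity spread need return paths that lengthen from turn to turn, which changes only the omitted phases. Repeatability has been proved for the clock of Sect.~\ref{sec:echo}, not for the faster one. The lower bounds assume that the scatterer is probed at the incident energy.

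Two questions remain open. For a region of fixed length, (\ref{eq:upper}) and (\ref{eq:fixed}) differ by a factor $\log\log N$. Also, the echo relies on an identity special to $2\times2$ matrices, and scattering with more channels will need another way of undoing a passage.

\end{document}
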